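\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{exs}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Sym}{\operatorname{Sym}}
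\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}
\setcounter{tocdepth}{1}

\title{Quadratic Euler characteristics at the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth projective variety $X$ over a field $K$ has a motivic Euler characteristic $\chi(X/K)$ in the Grothendieck-Witt ring. We determine its behavior under good reduction at the prime $2$. If $X$ has a smooth projective model over a Dedekind domain of characteristic zero, then $\chi(X/K)$ differs from the Hirzebruch signature of $X$ by the Witt class of an even unimodular lattice. This gives a closed formula over $2$-adic fields, extending Stickelberger's theorem to all dimensions. It also expresses the Euler characteristic of a real locus modulo $8$ in terms of the primes of bad reduction.

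In characteristic $2$ we show that $\chi(X/K)$ is always an integer. For fibrations that admit an unramified lift, we prove a Riemann-Hurwitz formula for the Arf invariants of the critical points. The main tool is a Wu formula for Hodge cohomology over an arbitrary $\F_2$-algebra.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective variety over a field $K$, and let $\chi(X/K)\in \GW(K)$ be the Euler characteristic of its suspension spectrum in $\SH(K)$. Levine \cite{Levine} took this invariant as the starting point for an enumerative geometry with values in quadratic forms, assuming that $K$ has characteristic $\neq 2$. In odd dimension $\chi(X/K)$ is hyperbolic. In dimension $2m$, Levine and Raksit \cite{LR} identify it, up to hyperbolic forms, with the cup product on $H^m(X,\Omega^m)$. Levine's Riemann-Hurwitz formula computes it from the Hessians of a map to a curve.

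Two questions about the prime $2$ are left open by this theory: what happens over a field of characteristic $2$, and what good reduction at $2$ imposes in characteristic zero. In dimension zero, $\chi(X/K)$ is a trace form, and the first constraint is Stickelberger's congruence for the discriminant. We find that the answer in all dimensions is governed by the Hirzebruch signature
\[
\sigma(X):=\sum_p\chi(X,\Omega^p).
\]
For $K\subset\C$ this is the signature of the manifold $X(\C)$. It should not be confused with the signature of the form $\chi(X/K)$ at a real place, which is the Euler characteristic of the real locus.

\begin{IntroThm}\label{thm:Even}
Let $R$ be a Dedekind domain whose fraction field $K$ has characteristic zero, and let $X$ be a smooth projective $R$-scheme of pure even relative dimension. Then there is an even unimodular $R$-lattice $M$ with
\[
\chi(X_K/K)=\sigma(X_K)\cdot\<1\>+[M\otimes_RK]
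\]
in the Witt ring $W(K)$.
\end{IntroThm}

For $R=\Z$ this gives
\[
\chi^{top}(X(\R))\equiv\sigma(X(\C))\pmod 8 .
\]
Congruences of this shape go back to Arnold and Rokhlin \cite{Arnold, Rokhlin}, where they come from topological hypotheses on the real locus. Here the hypothesis is arithmetic. If bad reduction is allowed at odd primes, the defect is a product of Gauss sums (Corollary~\ref{cor:Gauss}). Locally at $2$, we obtain the whole Euler characteristic.

\begin{IntroThm}\label{thm:Dyadic}
Let $R$ be a henselian discrete valuation ring with fraction field $K$ of characteristic zero and residue field $k$ of characteristic $2$. Suppose that $k$ is perfect or that $2$ is a uniformizer. Let $X$ be a smooth projective $R$-scheme of pure even relative dimension, and let $e$ and $\sigma$ be the topological Euler characteristic and the signature of $X_K$. Then there is a $\delta\in 1+4R$ with
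\[
\chi(X_K/K)=\frac{e+\sigma}{2}\cdot\<1\>+\frac{e-\sigma}{2}\cdot\<-1\>+\<2\>-\<2\delta\>
\]
in $\GW(K)$.
\end{IntroThm}

Thus two Chern numbers and one unramified discriminant determine $\chi(X_K/K)$, even when $k$ is very imperfect and $W(K)$ is large. In characteristic $2$ the discriminant disappears as well.

\begin{IntroThm}\label{thm:Char2}
Let $X$ be a smooth projective variety over a field $k$ of characteristic $2$. Then $\chi(X/k)$ lies in the subring $\Z\cdot\<1\>$ of $\GW(k)$.
\end{IntroThm}

Indeed, a Hessian determinant in characteristic $2$ is the square of a Pfaffian. The interesting invariant of a non-degenerate critical point $y$ is instead the Arf invariant of the quadratic term $q_y$ of the map. It lies in $k(y)/\wp(k(y))$, where $\wp(x)=x^2+x$. These invariants obey their own Riemann-Hurwitz formula.

\begin{IntroThm}\label{thm:Arf}
Let $R$ be a henselian discrete valuation ring with uniformizer $2$ and residue field $k$. Let $f:Y\to C$ be a morphism of smooth projective $R$-schemes of pure relative dimensions $2m>0$ and $1$. Suppose that the critical points of $f_k$ are non-degenerate, and let $N:=\sum_y[k(y):k]$, the sum being over these points. Then $N-(-1)^m\sigma(Y_k)$ is divisible by $4$, and
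\[
\sum_y\Tr_{k(y)/k}\Arf(q_y)=\frac{N-(-1)^m\sigma(Y_k)}{4}
\]
in $k/\wp(k)$.
\end{IntroThm}

Theorems~\ref{thm:Even}, \ref{thm:Dyadic} and \ref{thm:Arf} rest on a Wu formula. For $X$ smooth and projective of relative dimension $2m$ over an $\F_2$-algebra, and for every $x\in H^m(X,\Omega^m)$, we prove that
\[
\int_Xx^2=\Bigl(\int_Xx\cdot v_m\Bigr)^2,
\]
where $v_m$ is the usual Wu polynomial in the Chern classes. In \S\ref{sec:Wu} we construct Wu classes from the Pfaffian of the Hessian, and identify them by deformation to the normal cone, as in the proof of Riemann-Roch in \cite{Fulton}. In \S\ref{sec:Squares} we prove the formula by localizing at the critical points of a section of the square of a line bundle. Such critical points were studied by Koll\'ar \cite{Kollar}, and the Koszul complex is used in the same way by Bachmann-Wickelgren \cite{BW}. The remaining sections contain the applications.

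Several earlier results are close to ours. Berg\'e and Martinet \cite{BM} studied the quadratic refinement of the trace form in characteristic $2$, which is essentially the case of dimension zero. Saito \cite{SaitoDisc} compared the discriminant of de Rham cohomology with the determinant of $\ell$-adic cohomology, and proved a Stickelberger congruence for hypersurfaces. His conjecture in \cite{SaitoSW} makes a prediction for the Hasse-Witt invariant. The number $i^{(\sigma-\chi^{top}(X(\R)))/2}$ is an alternating product of archimedean root numbers, so the congruence over $\Z$ should be regarded as a geometric form of his theorem on the signs of orthogonal motives \cite{SaitoSign}. We do not use these results.

Takeuchi \cite{Takeuchi} relates Arf invariants of singularities to local epsilon factors. An induction by Lefschetz pencils, like that of \S\ref{sec:RH}, is applied to $\ell$-adic intersection forms in \cite{Signature}. The need for a Wu formula in characteristic $2$ was pointed out by Elsenhans-Jahnel \cite{EJ}. Carmeli-Feng \cite{CF} have proved one in syntomic cohomology by constructing Steenrod operations; see \cite{CSZ} for arithmetic versions in \'etale cohomology. Our formula concerns arbitrary Hodge cohomology classes, needs no Steenrod operations, and allows a non-reduced base. This last point is what permits ramification at $2$ in Theorem~\ref{thm:Even}.

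Our results have two limitations. We say nothing about bad reduction at $2$. Also, the formula of Theorem~\ref{thm:Arf} makes sense for fibrations over $k$ that do not lift, but we have not proved it for them.

\section{Wu classes in Hodge cohomology}\label{sec:Wu}

Let $S$ be a quasi-compact $\F_2$-scheme and let $Y$ be smooth and quasi-projective over $S$. We write $\Omega^j$ and $T$ for the relative forms and the relative tangent bundle, and set
\[
\sH(Y/S):=\oplus_jH^j(Y,\Omega^j).
\]
This is a commutative graded ring in which elements of positive degree are nilpotent.

Let $I$ be the ideal of the diagonal in $Y\times_SY$, and let $I^{[2]}$ be the ideal generated by the squares of local sections of $I$. We view $J:=I/(I^3+I^{[2]})$ as an $\sO_Y$-module through the first projection. The quotient of $\Sym^2\Omega^1$ by the squares is $\Omega^2$, so there is an exact sequence of vector bundles
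\begin{equation}\label{eqn:Jets}
0\to\Omega^2\to J\to\Omega^1\to0 .
\end{equation}
The dual sequence gives a Koszul resolution
\[
\sK^{(j)}:=[\Lambda^jT\to\Lambda^{j-1}T\otimes J^\vee\to\cdots\to\Sym^jJ^\vee]\xrightarrow{\ \sim\ }\Sym^j(\Lambda^2T),
\]
with $\sK^{(j)}$ placed in degrees $-j,\ldots,0$. Projection to the leftmost term defines a map in the derived category
\[
\partial:\Sym^j(\Lambda^2T)\to\Lambda^jT[j].
\]
The sum $\sK:=\oplus_j\sK^{(j)}$ is a commutative dg algebra. The augmentation and the projection are algebra maps, so $\partial$ is multiplicative.

A $2$-form $h=\sum_{a<b}h_{ab}\,dx_a\wedge dx_b$ has divided powers
\[
h^{[j]}=\sum_{|P|=2j}\Pf\bigl((h_{ab})_{a,b\in P}\bigr)\,dx_P .
\]
These are independent of the basis, and satisfy $(h+h')^{[j]}=\sum_ih^{[i]}\wedge h'^{[j-i]}$. The polynomial map $h\mapsto h^{[j]}$ is thus a section
\[
\gamma_j\in H^0(Y,\Sym^j(\Lambda^2T)\otimes\Omega^{2j}).
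\]
We define the {\em Wu class} $v_j(Y/S)\in H^j(Y,\Omega^j)$ as the image of $\partial\gamma_j$ under the contraction $\Lambda^jT\otimes\Omega^{2j}\to\Omega^j$. The total class $v(Y/S):=\sum_jv_j(Y/S)$ has constant term $1$, so it is a unit in $\sH(Y/S)$.

\begin{lemma}\label{lem:Product}
The class $v(Y/S)$ is compatible with isomorphisms and with base change in $S$. Moreover,
\[
v(Y_1\times_SY_2/S)=p_1^*v(Y_1/S)\cdot p_2^*v(Y_2/S).
\]
\end{lemma}

\begin{proof}
The first assertion is clear from the construction. For the second, pullback of functions gives a map $p_1^*J_1\oplus p_2^*J_2\to J$. It induces the identity on $\Omega^1$ and the inclusion $p_1^*\Omega^2_{Y_1}\oplus p_2^*\Omega^2_{Y_2}\subset\Omega^2$. Dualizing, we get a map of dg algebras $\sK\to\sK_1\boxtimes\sK_2$. This map is the identity on $\Lambda^*T$, and on $\sH^0$ it restricts polynomial functions along the inclusion. By the addition formula for divided powers, $\sum_j\gamma_j$ restricts to the product of the corresponding sums for $Y_1$ and $Y_2$. Contraction is compatible with external products, which gives the result.
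\end{proof}

We now take $S=\Spec A$ and drop it from the notation. For a vector bundle $E$ on a smooth quasi-projective $A$-scheme $X$, let $v(X,E)\in\sH(X)$ be the restriction of $v(\Tot E)$ to the zero-section of the total space.

\begin{lemma}\label{lem:Deformation}
1. If $0\to E'\to E\to E''\to0$ is exact, then $v(X,E)=v(X,E'\oplus E'')$.\\[2pt]
2. If $i:X\to Y$ is a closed immersion of smooth quasi-projective $A$-schemes, then $i^*v(Y)=v(X,N_{X/Y})$.\\[2pt]
3. For a morphism $g:X\to Y$ of such schemes and a vector bundle $E$ on $X$,
\[
v(X,E\oplus g^*T_Y)=v(X,E)\cdot g^*v(Y).
\]
\end{lemma}

\begin{proof}
Let $D\to\P^1_A$ be smooth and quasi-projective, and let $X\times\P^1\to D$ be a morphism over $\P^1_A$. The class $v_j(D/\P^1_A)$ pulls back to an element of
\[
H^j(X\times\P^1,p_X^*\Omega^j_X)=H^j(X,\Omega^j_X).
\]
This element has the same restriction to the fibers over $0$ and $1$. By base change, $v(D_0)$ and $v(D_1)$ therefore have the same pullback to $X$.

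For (1), pull the sequence back to $X\times\P^1$ and push it out along the map $E'\to E'(1)$ given by a linear form vanishing at $0$. We take for $D$ the total space of the resulting bundle. For (2), we take for $D$ the deformation to the normal bundle.

For (3), embed $X$ in $\Tot E\times Y$ by the zero-section and $g$. The normal bundle is $E\oplus g^*T_Y$, so the formula follows from (2) and Lemma~\ref{lem:Product}.
\end{proof}

Let $U(x):=1+\sum_{i\ge0}x^{2^i}$. Define $P_j\in\Z[c_1,\ldots,c_j]$ by
\[
\sum_jP_j=\prod_aU(x_a),
\]
where the $c_i$ are the elementary symmetric functions of the $x_a$. For a class $x$ of degree two coming from integral singular cohomology, $Sq(U(x))=1+x$ modulo $2$. Hence, by Wu's theorem \cite[\S11]{MS}, $P_j$ reduces to the topological Wu class of degree $2j$ on a compact complex manifold.

\begin{theorem}\label{thm:WuChern}
Let $X$ be smooth and projective over an $\F_2$-algebra $A$. Then $v_j(X)=P_j(c_1(T_X),\ldots,c_j(T_X))$ in $H^j(X,\Omega^j)$.
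\end{theorem}

\begin{proof}
For a vector bundle $F$ on $Y$, set $u(F):=v(Y,F)/v(Y)$. Let $g:X\to Y$ be a morphism. Applying Lemma~\ref{lem:Deformation}(3) to the composite $X\to Y\to\Tot F$ gives
\[
v(X,E\oplus g^*F\oplus g^*T_Y)=v(X,E)\cdot g^*v(Y,F).
\]
By the same lemma applied to $g$, the left-hand side is $v(X,E\oplus g^*F)\cdot g^*v(Y)$. Thus
\[
v(X,E\oplus g^*F)=v(X,E)\cdot g^*u(F).
\]
It follows that $u$ commutes with pullback and is multiplicative on direct sums. By Lemma~\ref{lem:Deformation}(1), it is multiplicative on exact sequences. Taking $g=\mathrm{Id}$ and $E=0$ in Lemma~\ref{lem:Deformation}(3) shows that $u(T_Y)=v(Y)$.

The classes $u(\sO(1))$ on the $\P^r_{\F_2}$ define a series $U'\in1+x\F_2[[x]]$, and $u(L)=U'(c_1(L))$ for every globally generated line bundle $L$. Let $u'$ be the multiplicative characteristic class attached to $U'$. On a closed subscheme of $\P^r_A$, each line bundle $L$ fits in an exact Koszul complex
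\[
0\to L\to L(1)^{r+1}\to\cdots\to L(r+1)\to0.
\]
Descending induction on $i$ then gives $u(L(i))=u'(L(i))$ for all $i$. By the splitting principle in Hodge cohomology, $u=u'$ on all bundles over smooth projective $A$-schemes. In particular $v(X)=u'(T_X)$.

It remains to see that $U'=U$ modulo $2$. We apply Theorem~\ref{thm:Squares} below, whose proof does not use the present theorem, to $\P^{2m}_{\F_2}$. It shows that the coefficient of $x^m$ in $U'(x)^{2m+1}$ is $1$. As $2m+1$ is odd, these conditions determine the coefficients of $U'$ recursively. The series $U$ satisfies the same conditions, because the middle Wu class of $\C\P^{2m}$ is non-zero.
\end{proof}

\section{Squares in the middle degree}\label{sec:Squares}

Let $X$ be smooth and projective of pure relative dimension $n=2m$ over an $\F_2$-algebra $A$. We write $\omega:=\Omega^n$, and let $\int_X:H^n(X,\omega)\to A$ be the trace map.

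For a function $f$, let $\jmath(f)$ be the class of $1\otimes f-f\otimes1$ in $J$. We have $\jmath(g^2f)=g^2\jmath(f)$. Hence, for a line bundle $L$, a section $s$ of $L^{2}$ has a well-defined jet $\jmath(s)\in H^0(X,J\otimes L^{2})$. It lifts a section $ds$ of $\Omega^1\otimes L^{2}$.

Let $Z$ be the zero-scheme of $ds$. By \eqref{eqn:Jets}, the restriction of $\jmath(s)$ to $Z$ is a section $h$ of $\Omega^2\otimes L^{2}$. In \'etale coordinates,
\[
h=\sum_{a<b}\partial_a\partial_bs\cdot dx_a\wedge dx_b .
\]
We set
\[
\Pf(s):=h^{[m]}\in H^0(Z,\omega\otimes L^{n}).
\]
Since $\partial_a^2=0$, the Jacobian matrix $(\partial_a\partial_bs)$ of $ds$ is alternating. The Jacobian determinant of $ds$ along $Z$ is therefore $\Pf(s)^2$.

\begin{lemma}\label{lem:Morse}
Suppose that $A$ is noetherian and local with infinite residue field, and that $L$ is very ample. Then there is an $s\in H^0(X,L^{2})$ for which $Z$ is finite and \'etale over $A$.
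\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise, quadrics in the ambient projective space realize all $2$-jets at each geometric point $x$ of the closed fiber. The conditions $ds(x)=0$ and $\Pf(s)(x)=0$ have codimension $n+1$. So a general quadric over the residue field satisfies them at no point, and we lift such a quadric to $A$. Then $Z$ is proper over $A$, and it is \'etale along the closed fiber by the Jacobian criterion. Hence it is finite and \'etale.
\end{proof}

\begin{theorem}\label{thm:Squares}
For all $x\in H^m(X,\Omega^m)$, we have
\[
\int_Xx^2=\Bigl(\int_Xx\cdot v_m(X)\Bigr)^2
\]
in $A$.
\end{theorem}

\begin{proof}
Both sides commute with base change. We may thus assume that $A$ is noetherian and, after localizing and making a faithfully flat extension, that it is local with infinite residue field. By Serre vanishing we may choose a very ample $L$ with
\begin{equation}\label{eqn:Vanishing}
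H^{i+1}(X,\Omega^{n-i}\otimes L^{n-2i})=0\quad\text{for }0\le i<m .
\end{equation}
Take $s$ as in Lemma~\ref{lem:Morse}, so that $\Pf(s)$ generates $\omega\otimes L^{n}$ on $Z$.

Let $\mathcal C$ be the Koszul complex of $ds$, tensored with $\omega\otimes L^{n}$. It resolves $(\omega\otimes L^{n})|_Z$, and its term in degree $-i$ is
\[
\Lambda^iT\otimes\omega\otimes L^{n-2i}=\Omega^{n-i}\otimes L^{n-2i}.
\]
Let $\mathcal C'\subset\mathcal C$ be the subcomplex of terms in degrees $\ge-m$. The augmentation and the projection to the term in degree $-m$ give maps
\[
H^0(Z,\omega\otimes L^{n})\xleftarrow{\ \rho\ }\mathbb H^0(X,\mathcal C')\xrightarrow{\ \epsilon\ }H^m(X,\Omega^m).
\]
By \eqref{eqn:Vanishing}, the subcomplex of terms in degrees $>-m$ has no $\mathbb H^1$, so $\epsilon$ is surjective.

We claim that for $\xi,\xi'\in\mathbb H^0(X,\mathcal C')$,
\begin{equation}\label{eqn:Residue}
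\int_X\epsilon(\xi)\cdot\epsilon(\xi')=\Tr_{Z/A}\Bigl(\frac{\rho(\xi)\,\rho(\xi')}{\Pf(s)^2}\Bigr).
\end{equation}
To see this, use the multiplication of the Koszul complex to form
\[
\xi\xi'\in\mathbb H^0(X,\mathcal C\otimes\omega\otimes L^{n})=H^0(Z,\omega^{2}\otimes L^{2n}).
\]
As a section on $Z$, this product is $\rho(\xi)\rho(\xi')$. The term of $\mathcal C\otimes\omega\otimes L^n$ in degree $-n$ is $\omega$, and only the product of the two terms in degree $-m$ contributes to it. So the projection of $\xi\xi'$ to $H^n(X,\omega)$ is $\epsilon(\xi)\epsilon(\xi')$. This projection is the Gysin map of the regular immersion $Z\subset X$. Its composite with $\int_X$ is division by the Jacobian determinant, followed by $\Tr_{Z/A}$. This is the compatibility of trace maps with composition in Grothendieck duality \cite[III, \S\S7--10]{RD}; see also \cite[\S2]{BW}. Signs play no role in characteristic $2$, so \eqref{eqn:Residue} follows.

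Next, evaluation of polynomials at $\jmath(s)$ gives maps $\Sym^{m-i}J^\vee\to L^{n-2i}$. Since $\jmath(s)$ lifts $ds$, these assemble to a map of complexes
\[
\sK^{(m)}\otimes\omega\to\mathcal C',
\]
which is the identity in degree $-m$. Let $\xi_0$ be the image of $\gamma_m\in\mathbb H^0(X,\sK^{(m)}\otimes\omega)$. By construction,
\[
\rho(\xi_0)=\Pf(s),\qquad \epsilon(\xi_0)=v_m(X).
\]

Now write $x=\epsilon(\xi)$, and set $z:=\rho(\xi)/\Pf(s)\in H^0(Z,\sO_Z)$. By \eqref{eqn:Residue},
\[
\int_Xx^2=\Tr_{Z/A}(z^2),\qquad\int_Xx\cdot v_m(X)=\Tr_{Z/A}(z).
\]
For a finite \'etale algebra in characteristic $2$ we have $\Tr(z^2)=\Tr(z)^2$, as one checks after splitting the algebra. This completes the proof.
\end{proof}

\section{Euler characteristic and signature}\label{sec:Signature}

Let $R$ be a Dedekind domain with fraction field $K$ of characteristic zero. A {\em unimodular lattice} is a finitely generated projective $R$-module $M$ with a perfect symmetric bilinear form $b$. We write $[M]\in W(K)$ for the class of $b$ on $M\otimes K$. The lattice is {\em even} if $b(x,x)\in2R$ for all $x$. In that case $q(x):=b(x,x)/2$ is a non-singular quadratic form over $R$, with polar form $b$.

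\begin{lemma}\label{lem:Characteristic}
Let $(H,b)$ be a unimodular lattice. Suppose that $v\in H$ satisfies
\[
b(x,x)\equiv b(x,v)^2\pmod{2R}
\]
for all $x\in H$, and that $c:=b(v,v)$ is an integer. Then $[H]-c\cdot\<1\>$ is the class of an even unimodular lattice.
\end{lemma}

\begin{proof}
Choose integers $r\ge0$ and $r'\ge1$ with $c+r-r'=0$. Set
\[
\Lambda:=H\perp\<1\>^{r}\perp\<-1\>^{r'},\qquad w:=(v,1,\ldots,1).
\]
Then $b(w,w)=0$ and $b(w,-):\Lambda\to R$ is surjective. Hence $M:=w^\perp/Rw$ is unimodular, with $[M]=[\Lambda]=[H]-c\cdot\<1\>$. Squaring is additive modulo $2$, so $b(x,x)\equiv b(x,w)^2$ for all $x\in\Lambda$. Therefore $M$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Even}]
Let $2m$ be the relative dimension. Let $H$ be the quotient of $H^m(X,\Omega^m_{X/R})$ by its torsion, with the form $b(x,y):=\int_Xxy$. The trace is normalized so that the class of a zero-cycle on $X_K$ maps to its degree. Grothendieck-Serre duality gives an exact sequence
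\[
0\to\Ext^1_R(H^{m+1}(X,\Omega^m),R)\to H^m(X,\Omega^m)\to\Hom_R(H^m(X,\Omega^m),R)\to0,
\]
whose first term is torsion. So $H$ is unimodular. By the theorem of Levine-Raksit \cite[Theorem 1.3]{LR}, as recalled in \cite[Remarks 1.3(2)]{Levine}, we have $[H]=\chi(X_K/K)$ in $W(K)$.

Let $v\in H$ be the class of $P_m(c_1(T_{X/R}),\ldots,c_m(T_{X/R}))$. Theorems~\ref{thm:WuChern} and \ref{thm:Squares}, applied over $A=R/2R$, show that $b(x,x)\equiv b(x,v)^2\pmod{2R}$ for all $x\in H$. The element $c:=b(v,v)$ is a Chern number of $X_K$, hence an integer. By Lemma~\ref{lem:Characteristic}, $\chi(X_K/K)-c\cdot\<1\>$ is the class of an even unimodular lattice.

To compare $c$ with $\sigma(X_K)$, descend $X_K$ to a finitely generated field and embed this field in $\C$. Neither number changes. The polynomial $P_m$ defines an integral lift of the middle Wu class of $X(\C)$. This lift is a characteristic vector of square $c$ in the unimodular $\Z$-lattice $H^{2m}(X(\C),\Z)/\text{torsion}$. Van der Blij's lemma \cite[II, \S5]{MH} gives $c\equiv\sigma(X_K)\pmod 8$. Finally $8\cdot\<1\>=[E_8\otimes R]$, so we finish by adding copies of $E_8\otimes R$ or of its negative.
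\end{proof}

For an odd prime $p$, let $\partial_p:W(\Q)\to W(\F_p)$ be the second residue. Thus $\partial_p\<u\>=0$ and $\partial_p\<pu\>=\<\bar u\>$ for $u$ a unit at $p$. Define the character $g_p:W(\F_p)\to\C^\times$ by
\[
g_p(\<u\>):=\Bigl(\frac{2u}{p}\Bigr)\cdot
\begin{cases}1&\text{ for }p\equiv1\pmod 4,\\ i&\text{ for }p\equiv3\pmod4.\end{cases}
\]

\begin{corollary}\label{cor:Gauss}
Let $X$ be a smooth projective $\Q$-scheme of pure even dimension, admitting a smooth projective model over $\Z_{(2)}$. Then
\[
\exp\Bigl(\frac{2\pi i}{8}\bigl(\chi^{top}(X(\R))-\sigma(X)\bigr)\Bigr)=\prod_{p\text{ odd}}g_p\bigl(\partial_p\chi(X/\Q)\bigr).
\]
The factor at $p$ is $1$ if $X$ has a smooth projective model over $\Z_{(p)}$. In particular, if this holds for all $p$, then
\[
\chi^{top}(X(\R))\equiv\sigma(X)\pmod 8 .
\]
\end{corollary}

\begin{proof}
Let $M$ be the lattice given by Theorem~\ref{thm:Even} over $\Z_{(2)}$. The signature of $\chi(X/\Q)$ is $\chi^{top}(X(\R))$ by \cite[Remarks 1.3(1)]{Levine}. So $M$ has signature $\tau:=\chi^{top}(X(\R))-\sigma(X)$. Also $\partial_p[M]=\partial_p\chi(X/\Q)$ for odd $p$.

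Choose a $\Z$-lattice $\Lambda\subset M\otimes\Q$ that agrees with $M$ at $2$ and that has, at each odd $p$, an orthogonal basis whose norms have valuation $0$ or $1$. Then $\Lambda$ is even, and Milgram's formula \cite[Appendix 4]{MH} reads
\[
e^{2\pi i\tau/8}=|\Lambda^\vee/\Lambda|^{-1/2}\sum_{x\in\Lambda^\vee/\Lambda}e^{\pi i\,b(x,x)}.
\]
The group $\Lambda^\vee/\Lambda$ has odd order. It has one orthogonal summand $\Z/p$ for each basis vector at $p$ of norm $pu$. By Gauss's evaluation of the quadratic sum, this summand contributes the factor $g_p(\<\bar u\>)$, which proves the formula. At a prime of good reduction, Theorem~\ref{thm:Even} over $\Z_{(p)}$ gives $\partial_p\chi(X/\Q)=0$.
\end{proof}

\begin{exs}
1. Let $X$ be the Fermat surface of odd prime degree $p$. By \cite[Theorem 11.1]{Levine}, $\chi(X/\Q)=\<p\>$ in $W(\Q)$, while $\sigma(X)=p(4-p^2)/3$. For $p=3,5,7$, the difference $\chi^{top}(X(\R))-\sigma(X)$ is $6,36,106$. The corresponding values of $g_p(\<1\>)$ are $-i,-1,i$, as predicted.\\[2pt]
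2. The quadric $x^2+y^2+z^2=w^2$ is smooth over $\Z[1/2]$. It has signature $0$, and its real locus is a sphere. So the hypothesis at $2$ cannot be dropped.
\end{exs}

\section{Trace forms over dyadic rings}\label{sec:Trace}

In this section $R$ is a henselian discrete valuation ring, with fraction field $K$ of characteristic zero and residue field $k$ of characteristic $2$. We write $W_q$ for the Witt group of non-singular quadratic forms, and refer to \cite{Baeza} for the following standard facts.

Reduction gives an isomorphism $W_q(R)\cong W_q(k)$. Each non-singular form over $R$ or $k$ is an orthogonal sum of unit multiples of the binary forms
\[
[1,a]:=x^2+xy-ay^2,
\]
and the Arf invariant of such a sum over $k$ is the sum of the $a$'s. The map $a\mapsto[1,a]$ embeds $k/\wp(k)$ as a subgroup of $W_q(k)$.

Taking polar forms, we obtain homomorphisms $\alpha,\beta:k/\wp(k)\to W(K)$, given on a lift $a\in R$ by
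\[
\beta(a):=\<2\>-\<2(1+4a)\>,\qquad\alpha(a):=\<2\>\cdot\beta(a)=\<1\>-\<1+4a\>.
\]
An even unimodular lattice of rank $2m$ has determinant $(-1)^m(1+4a)$ modulo squares, where $a$ lifts the Arf invariant of its reduction. The square class of $1+4a$ determines the class of $a$ in $k/\wp(k)$.

Taking the lift $-1$ of $1\in k$, and using the rational isometries $\<3,6\>\cong\<1,2\>$ and $\<2,2\>\cong\<1,1\>$, we find
\begin{equation}\label{eqn:Four}
\alpha(1)+\beta(1)=\<1,3,2,6\>=4\cdot\<1\>.
\end{equation}

\begin{lemma}\label{lem:Frobenius}
A class in $W_q(k)$ that is fixed by base change along the Frobenius of $k$ has the form $[1,a]$. If $k$ is perfect, every class has this form.
\end{lemma}

\begin{proof}
Frobenius sends $u\cdot[1,a]$ to $u^2\cdot[1,a^2]\cong[1,a]$, so its image lies in $k/\wp(k)$. For perfect $k$, each $u$ is already a square.
\end{proof}

\begin{lemma}\label{lem:TraceForm}
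Let $E$ be a finite \'etale $R$-algebra of rank $N$, and let $a\in E$ have image $\bar a\in E_k$. Then there is a $d\in k$ with
\[
\Tr_{E_K/K}\<1+4a\>=N\cdot\<1\>+\beta(d)+\alpha(\Tr_{E_k/k}\bar a)
\]
in $W(K)$.
\end{lemma}

\begin{proof}
We may assume $N>0$. The relative Frobenius identifies the Frobenius base change of $E_k$ with $E_k$, and carries $\bar a$ to $\bar a^2$.

First apply Lemma~\ref{lem:Characteristic} to the trace form on $E$, with $v=1$, $r=0$ and $r'=N$. This represents $\Tr\<1\>-N\cdot\<1\>$ by the even lattice
\[
\{(z,x)\in E\oplus R^N\mid\Tr z=\textstyle\sum_ix_i\}/R\cdot(1,1,\ldots,1).
\]
Its quadratic form is $e_2(x)-e_2(z)$, where $e_2$ is the second elementary symmetric function of the eigenvalues. The reduction of this lattice is defined by the same formulas in terms of $E_k$, compatibly with base change in $k$. It is therefore fixed by Frobenius, and Lemma~\ref{lem:Frobenius} gives $\Tr\<1\>=N\cdot\<1\>+\beta(d)$.

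Next, $\Tr(\<2\>-\<2(1+4a)\>)$ is the class of the even lattice $E^2$ with quadratic form $\Tr(x^2+xy-ay^2)$. Its reduction is also fixed by Frobenius, since $[1,\bar a^2]\cong[1,\bar a]$ over $E_k$. So its class is $\beta(a')$ for some $a'$. Its signed discriminant is
\[
N_{E/R}(1+4a)\equiv1+4\Tr a\pmod{16R},
\]
which shows that $a'=\Tr\bar a$ in $k/\wp(k)$. Multiplying by $\<2\>$ gives
\[
\Tr\<1\>-\Tr\<1+4a\>=\alpha(\Tr\bar a).
\]
Since $2\alpha=0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Springer}
Suppose that $2$ is a uniformizer of $R$.\\[2pt]
1. If $M$ and $M'$ are even unimodular lattices with $[M]=\<2\>\cdot[M']$, then both reductions are zero in $W_q(k)$.\\[2pt]
2. The element $-1$ is not in $(1+4R)\cdot K^{\times2}$.
\end{lemma}

\begin{proof}
For (1), we may split off hyperbolic planes by Hensel's lemma, and assume that both reductions are anisotropic. On non-zero vectors, the quadratic form $q$ of $M$ then takes values of even valuation, while $2q'$ takes values of odd valuation. So $q\perp-2q'$ is anisotropic over $K$. As it is Witt trivial, $M=M'=0$.

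For (2), a relation $-1=(1+4a)x^2$ forces $x$ to be a unit congruent to $1$ modulo $2$. Then $x^2\equiv1\pmod4$, which gives $2\in4R$, a contradiction.
\end{proof}

\section{A Riemann-Hurwitz formula for Arf invariants}\label{sec:RH}

Let $f:Y\to C$ be as in Theorem~\ref{thm:Arf}, and let $K$ be the fraction field of $R$. The hypothesis on $f_k$ says that the zero-scheme of $df_k$ is \'etale over $k$. By properness and the Jacobian criterion, the zero-scheme of $df$ is $\Spec E$ for a finite \'etale $R$-algebra $E$ of rank $N$.

In \'etale coordinates on $Y$ and $C$, the quadratic term of the Taylor expansion of $f$ along $\Spec E$ is a non-singular quadratic form of rank $2m$ over $E$. Its polar matrix is the Hessian $H(f)$, and its reduction at $y$ is $q_y$. Thus, modulo squares,
\[
\det H(f)=(-1)^m(1+4a),
\]
where $a\in E$ reduces to $\Arf(q_y)$ at each $y$.

We use Levine's Riemann-Hurwitz formula \cite[Corollary 10.8]{Levine} over $K$. For a map with non-degenerate critical points from an even-dimensional smooth projective variety to a smooth projective curve, it says that the Euler characteristic is the sum of the transfers of the forms $\<\det H(f)\>$, up to a multiple of the hyperbolic plane. Applying it to each component of $Y_K$, we get
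\begin{equation}\label{eqn:RH}
\chi(Y_K/K)=(-1)^m\Tr_{E_K/K}\<1+4a\>
\end{equation}
in $W(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:Arf}]
Write $\sigma:=\sigma(Y_k)=\sigma(Y_K)$, and set
\[
t:=N-(-1)^m\sigma,\qquad s:=\sum_y\Tr_{k(y)/k}\Arf(q_y).
\]
By Theorem~\ref{thm:Even}, there is an even unimodular lattice $M$ with
\[
[M]=(-1)^m\bigl(\chi(Y_K/K)-\sigma\cdot\<1\>\bigr).
\]
By \eqref{eqn:RH} and Lemma~\ref{lem:TraceForm},
\[
[M]=t\cdot\<1\>+\beta(d)+\alpha(s).
\]

The rank of $M$ is even, so $t$ is even. Taking signed discriminants shows that $(-1)^{t/2}$ lies in $(1+4R)\cdot K^{\times2}$. Hence $t=4t'$ for an integer $t'$, by Lemma~\ref{lem:Springer}(2). Using \eqref{eqn:Four}, we rewrite the last identity as
\[
[M]-\beta(d+t')=\<2\>\cdot\beta(s+t').
\]
The left-hand side is the class of an even unimodular lattice. Lemma~\ref{lem:Springer}(1) now gives $s=t'$ in $k/\wp(k)$, as desired. It also gives
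\begin{equation}\label{eqn:Fibered}
\chi(Y_K/K)-\sigma\cdot\<1\>=\beta(d+t'),
\end{equation}
which we use in the next proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dyadic}]
An element of $\GW(K)$ is determined by its rank and its Witt class, and $\chi(X_K/K)$ has rank $e$. So we must show that
\[
\Delta(X):=\chi(X_K/K)-\sigma(X_K)\cdot\<1\>\in W(K)
\]
lies in the image of $\beta$. For perfect $k$, this follows from Theorem~\ref{thm:Even} and Lemma~\ref{lem:Frobenius}.

Suppose that $k$ is imperfect, hence infinite, and that $2$ is a uniformizer. We use induction on the relative dimension $n$. The case $n=0$ is Lemma~\ref{lem:TraceForm} with $a=0$.

For $n>0$, embed $X$ in a projective space over $R$, and take a general pair of quadrics $s_0,s_1$ over $k$. Fix a geometric point $x$ of $X_k$. Since quadrics realize all $2$-jets, each of the following is a condition of codimension $n+1$ on the pair:
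\begin{enumerate}
\item[i.] $x$ is a base point at which $ds_0$ and $ds_1$ are dependent;
\item[ii.] $x$ is not a base point and is a degenerate critical point of $(s_0:s_1)$.
\end{enumerate}
So neither occurs anywhere on $X_k$.

Lift the quadrics to $R$. The base locus $B\subset X$ is smooth over $R$ of codimension $2$. The blow-up $Y$ of $X$ along $B$ maps to $\P^1_R$, with no critical points on the exceptional divisor. This map satisfies the hypotheses of Theorem~\ref{thm:Arf}.

By the blow-up formula \cite[Proposition 1.4(5)]{Levine}, we have $\chi(Y_K/K)=\chi(X_K/K)-\chi(B_K/K)$ in $W(K)$. Similarly $\sigma(Y_K)=\sigma(X_K)-\sigma(B_K)$. Thus $\Delta(X)=\Delta(Y)+\Delta(B)$. The first term is in the image of $\beta$ by \eqref{eqn:Fibered}, and the second by induction.
\end{proof}

\begin{ex}
For the Fermat cubic surface over $\Q_2$, we have $\chi=\<3\>$ in $W(\Q_2)$ and $\sigma=-5$. By \eqref{eqn:Four},
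\[
\Delta=\alpha(1)+4\cdot\<1\>=\beta(1),
\]
so $\delta=-3$.
\end{ex}

\begin{ex}[Counting non-split nodes]
Take $k=\F_{2^r}$ in Theorem~\ref{thm:Arf}. The form $q_y$ is non-split exactly when the trace of $\Arf(q_y)$ to $\F_2$ is $1$. So the number of closed critical points with non-split tangent cone is congruent to
\[
r\cdot\frac{N-(-1)^m\sigma(Y_k)}{4}
\]
modulo $2$.

Consider for instance a pencil of plane curves of degree $d$ with \'etale base locus and non-degenerate critical points. It lifts to the Witt vectors, and we have $N=3(d-1)^2$ and $\sigma=1-d^2$. The right-hand side of Theorem~\ref{thm:Arf} is then the genus $(d-1)(d-2)/2$. In particular, such a pencil of cubics or quartics over $\F_{2^r}$, with $r$ odd, always has a non-split node.
\end{ex}

\section{Fields of characteristic two}\label{sec:Char2}

Let $k$ be a field of characteristic $2$. Here $\GW(k)$ and $W(k)$ are formed from symmetric bilinear forms, and the kernel of $\GW(k)\to W(k)$ is $\Z\cdot 2\<1\>$.

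We use the following facts, which hold in every characteristic. The endomorphism ring of the unit of $\SH(k)$ is $\GW(k)$, and the transfer along a finite separable extension is given by the trace form \cite{Morel, Hoyois}. The twisted Witt cohomology $H^*(-,\sW(L))$ has homotopy invariance, localization sequences and Thom isomorphisms \cite[Chapter 5]{Morel}, \cite{Feld}. These results apply to smooth $k$-schemes by passing to the limit from $\F_2$. A vector bundle $V$ of rank $r$ on $X$ thus has an Euler class
\[
e^\sW(V)\in H^r(X,\sW(\det{}^{-1}V)).
\]
Finally, the motivic Gauss-Bonnet theorem \cite[Theorem 4.6.1]{DJK} says that, for $X$ smooth and projective, the image of $\chi(X/k)$ in $W(k)$ is the pushforward of $e^\sW(T_X)$. As usual, we identify twists that differ by the square of a line bundle.

The next lemma replaces the results of \cite[\S7, \S9]{Levine}, whose proofs assume characteristic $\neq2$. The arguments are of a known type; compare \cite{Anan, Haution}.

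\begin{lemma}\label{lem:Euler}
Let $V$ be a vector bundle of rank $r$ on a smooth $k$-scheme $X$.\\[2pt]
1. If $r$ is odd, then $e^\sW(V)=0$.\\[2pt]
2. If $r$ is even, then $e^\sW(V\otimes L)=e^\sW(V)$ for every line bundle $L$.\\[2pt]
3. $e^\sW(V^\vee)=e^\sW(V)$.
\end{lemma}

\begin{proof}
For (1) we follow \cite[Lemma 3.3]{Levine}. On $X\times\mathbb G_m$, multiplication by the coordinate $t$ is an automorphism of $V$ with determinant $t^r$. Hence $\<t\>\cdot e^\sW(V)=e^\sW(V)$. The residues of the two sides along $t=0$ are $e^\sW(V)$ and $0$.

For (2), let $L^\circ$ be the complement of the zero-section in $L$. Since $e^\sW(L)=0$, the Gysin sequence shows that pullback to $L^\circ$ is injective. On $L^\circ$, the tautological section gives an isomorphism $V\cong V\otimes L$. Its determinant is the square of a trivialization of $L^{r/2}$, so it identifies the two Euler classes.

For (3), let $Q\subset V\oplus V^\vee$ be the locus where the pairing equals $1$. It is an affine space bundle over both $V\setminus0$ and $V^\vee\setminus0$. So $(V\oplus V^\vee)/Q$ maps by $\mathbb A^1$-equivalences to both Thom spaces, compatibly with the zero-sections. The two Thom classes therefore differ by a unit in $H^0(X,\sW)$. This unit can be computed on open sets where $V$ is trivial. There it comes from $W(\F_2)=\Z/2$, so it is $1$.
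\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Char2}]
It suffices to show that the image of $\chi(X/k)$ in $W(k)$ is a multiple of $\<1\>$. We may assume that $X$ is connected, of dimension $n$. For odd $n$, the image is zero by Lemma~\ref{lem:Euler}(1). For finite $k$ we have $W(k)=\Z/2$, and there is nothing to prove.

Suppose then that $n$ is even and $k$ is infinite. Choose $L$ and $s$ as in Lemma~\ref{lem:Morse}. By Lemma~\ref{lem:Euler},
\[
e^\sW(T_X)=e^\sW(\Omega^1\otimes L^{2}).
\]
We compute this class with the section $ds$, whose zeros are transverse. In the frames given by \'etale coordinates and a generator of $L$, the local index at a zero is the class of the Jacobian determinant. This is $\<\Pf(s)^2\>=\<1\>$. Hence
\[
\chi(X/k)=\Tr_{Z/k}\<1\>
\]
in $W(k)$.

Since $\Tr(z^2)=\Tr(z)^2$, all vectors in the kernel of the trace are isotropic for the trace form. Its anisotropic part therefore has dimension at most one, and it represents only squares. So its Witt class is $0$ or $\<1\>$.
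\end{proof}

\end{document}
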